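\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\MPol}{\mathit{MPol}}
\newcommand{\BPol}{\mathit{BPol}}
\newcommand{\FO}{\mathrm{FO}^2}
\newcommand{\Sig}[1]{\Sigma^2_{#1}}
\newcommand{\BSig}[1]{\mathscr{B}\Sigma^2_{#1}}
\newcommand{\Rrel}{\mathrel{\mathscr{R}}}
\newcommand{\Lrel}{\mathrel{\mathscr{L}}}
\newcommand{\Rlt}{<_{\mathscr{R}}}
\newcommand{\Llt}{<_{\mathscr{L}}}
\newcommand{\Rle}{\leqslant_{\mathscr{R}}}
\newcommand{\Lle}{\leqslant_{\mathscr{L}}}
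\newcommand{\tF}{\mathsf{F}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tX}{\mathsf{X}}
\newcommand{\tY}{\mathsf{Y}}
\newcommand{\cmin}{\mathit{min}}
\newcommand{\cmax}{\mathit{max}}
\newcommand{\bw}[1]{\mathbf{#1}}
\newcommand{\tr}[1]{\widehat{#1}}

\begin{document}

\title[Mixed polynomial closure and two-variable logic]{A short proof that mixed
polynomial closure climbs the alternation hierarchies of two-variable logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mixed polynomial closure ($\MPol$) is an operator on classes of regular
languages. Place proved that it generates the quantifier alternation
hierarchies of two-variable first-order logic: level $n+1$ is the mixed
polynomial closure of level $n$, for every signature made of the linear order,
the predicates associated with a prevariety of group languages and, optionally,
the successor. We give a short, self-contained proof of this theorem in full
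generality. The signature is first absorbed into the alphabet. Both inclusions
then come from one replacement lemma for unary temporal logic. The proof needs
no algebraic characterization and no result on unambiguous products.
Separately, we give a direct proof of the algebraic characterization of
$\MPol$, which turns the theorem into membership algorithms.
\end{abstract}

\maketitle

\section{Introduction}

A standard way to understand a class of regular languages is to solve its
\emph{membership problem}, that is, to decide whether a given regular language
belongs to it. A fragment of first-order logic gives rise to many classes, one
for each signature. They can often be handled together by describing the
fragment with an \emph{operator} on classes and showing that this operator
preserves decidability. This paper is about one description of this kind.

The fragment is two-variable first-order logic ($\FO$), stratified into levels
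$\BSig{n}$ by quantifier alternation. With the linear order alone, the hierarchy
was studied by Weis and Immerman~\cite{wi} and characterized algebraically by
Straubing~\cite{str11}. Membership for its levels was solved by Krebs and
Straubing~\cite{ks} and by Kufleitner and Weil~\cite{kw}. Kufleitner and
Lauser~\cite{kl} added the successor, and Dartois and Paperman~\cite{dp} added
modular predicates. Place~\cite{place} unified these results by introducing
\emph{mixed polynomial closure} ($\MPol$). This operator forms products
$K_0a_1K_1\cdots a_mK_m$ in which each letter $a_h$ can be located
deterministically, either from the left or from the right. He proved that
\[
  \BSig{n+1}(\mathbb{I}_\Cs)=\MPol\bigl(\BSig{n}(\mathbb{I}_\Cs)\bigr)
  \qquad\text{for all } n\geq 1,
\]
whenever $\Cs$ is a prevariety $\Gs$ of group languages or its extension
$\Gs^+$. The signatures $\mathbb{I}_\Cs$ include all those just mentioned.

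We reprove this theorem. In the original argument, the inclusion from left to
right goes through an algebraic characterization of $\MPol$, whose equation is
checked by an Ehrenfeucht--Fra\"iss\'e analysis. The converse goes through a
study of the morphisms associated with the first level. Both use the theorems of
Place and Zeitoun on unambiguous polynomial closure~\cite{upol}, and both split
into cases for $\Gs$ and $\Gs^+$. Our proof uses none of these ingredients. The
only outside fact it needs is the elementary one about syntactic morphisms
recalled in Section~\ref{sec:prelims}.

The plan is as follows. We color each position of a word with a group element
and the last few letters read. On colored words, the logic becomes temporal
logic with just ``sometime in the future'' and ``sometime in the past''. There
we have a \emph{replacement lemma}: if a factor is absorbed at level one by both
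its left and its right context, then exchanging it for a factor equivalent at
level $n$ is invisible at level $n+1$. Every word splits into boundedly many
absorbed factors, and this gives the first inclusion. By iterating the lemma, we
see that a letter which creates no new short subword cannot be located from the
left. Hence the letters $a_h$ of a mixed product are pinned down by formulas of
level one, and this gives the second inclusion.

Several ideas come from earlier work. The closest precedent is the treatment of
$\FO(<)$ by block products in~\cite{str11,ks}. Relabeling positions by their
level-one properties is the idea behind~\cite{str11}. In~\cite{ks}, words are cut
where the subwords of the prefix or the suffix change, factors are exchanged one
at a time, and a factorization into blocks with equal alphabets is used, in the
tradition of Simon~\cite{simon}. The translation into temporal logic is that of
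Etessami, Vardi and Wilke~\cite{evw}; see~\cite{kl} for its relation to
alternation. Coloring positions is the usual wreath product
technique~\cite{str85,dp}. The products built from Green's relations and the
final relativization are taken from~\cite{place}. Our contribution is to obtain
both inclusions, for all the signatures at once, from the replacement lemma.

Section~\ref{sec:prelims} contains the definitions. Section~\ref{sec:frame} sets
up temporal logic and colors, and Section~\ref{sec:logic} proves the theorem.
Section~\ref{sec:carac} is not needed for that proof. It gives a direct argument
for the algebraic characterization of $\MPol$, on which the applications to
membership depend. We do not revisit the results of~\cite{place} on separation
and covering.

\section{Preliminaries}\label{sec:prelims}

\subsection{Words and classes of languages}

Throughout, $A$ is a finite alphabet. The \emph{positions} of a word
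$w=a_1\cdots a_m$ are $0,\dots,m+1$, where $0$ and $m+1$ have no label. For
$i<j$, we write $w(i,j)=a_{i+1}\cdots a_{j-1}$, and $w(i,j]=w(i,j)a_j$ when
$j\le m$. A \emph{subword} is a subsequence, not necessarily contiguous.

In a finite monoid $M$, we write $s\Rle t$ if $s\in tM$ and $s\Lle t$ if
$s\in Mt$. The associated equivalences are $\Rrel$ and $\Lrel$, and the strict
parts are $\Rlt$ and $\Llt$. The symbol $\omega$ denotes a positive integer such
that every $s^\omega$ is idempotent.

A \emph{prevariety} is a class $\Ds$ of regular languages over $A$ which is a
Boolean algebra and is closed under the quotients $L\mapsto u^{-1}L$ and
$L\mapsto Lu^{-1}$. A \emph{$\Ds$-morphism} is a morphism from $A^*$ onto a
finite monoid such that the preimage of each element lies in $\Ds$. Any finitely
many languages of $\Ds$ are recognized by one $\Ds$-morphism: take the product
of their syntactic morphisms, restricted to its image.

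A \emph{group prevariety} is a prevariety $\Gs$ whose languages are all
recognized by finite groups. In this case, the morphism just described maps onto
a group. The class $\Gs^+$ consists of the languages $H\cap A^+$ and
$H\cup\{\varepsilon\}$ for $H\in\Gs$. It contains $\Gs$ and the language
$\{\varepsilon\}$.

\subsection{Mixed polynomial closure}

Consider a \emph{marked product} $K_0a_1K_1\cdots a_mK_m$, where $m\geq0$, the
$K_h$ are languages and the \emph{markers} $a_h$ are letters. For $1\le h\le m$,
set
\[
  L_h=K_0a_1K_1\cdots a_{h-1}K_{h-1}
  \quad\text{and}\quad
  R_h=K_ha_{h+1}K_{h+1}\cdots a_mK_m .
\]
The marker $a_h$ is \emph{left deterministic} if $L_h\cap L_ha_hA^*=\emptyset$,
and \emph{right deterministic} if $R_h\cap A^*a_hR_h=\emptyset$. The product is
\emph{mixed deterministic} if each marker has at least one of these properties.
The class $\MPol(\Ds)$ consists of the finite disjoint unions of mixed
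deterministic products of languages of $\Ds$.

\subsection{Two-variable first-order logic}

Formulas use two reusable variables $x,y$, which range over all positions, and
two constants $\cmin,\cmax$ for the unlabeled positions. Given a class $\Cs$,
the available predicates are equality, the label predicates $a(x)$, and the set
$\mathbb{I}_\Cs$ of \emph{infix predicates} $I_K$ for $K\in\Cs$. Here $I_K(i,j)$
means that $i<j$ and $w(i,j)\in K$. Thus $I_{A^*}$ is the order and
$I_{\{\varepsilon\}}$ is the successor.

Let $\BSig{0}$ be the set of quantifier-free formulas. For $n\geq1$, let
$\Sig{n}$ be the closure of $\BSig{n-1}$ under $\wedge$, $\vee$ and $\exists$,
and let $\BSig{n}$ be the Boolean closure of $\Sig{n}$. The languages defined by
sentences of $\BSig{n}$ form the class $\BSig{n}(\mathbb{I}_\Cs)$. Given
$\varphi(x)$, we write $\varphi(y)$ for the formula with its variables
exchanged.

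\begin{remark}\label{rem:const}
For $n\geq1$, every formula of $\Sig{n}$ is equivalent to one in which the
constants occur only in equalities with a variable. Indeed, push the negations
of the quantifier-free parts down to the atoms, replace each literal
$\lambda(\cmin,x)$ by $\exists y\,(y=\cmin\wedge\lambda(y,x))$, and treat the
other occurrences of constants in the same way. This keeps $\Sig{1}$ formulas in
$\Sig{1}$, so it preserves the higher levels as well.
\end{remark}

\begin{remark}
For a group prevariety $\Gs$, the signatures $\mathbb{I}_\Gs$ and
$\mathbb{I}_{\Gs^+}$ are often presented as $\{<,\mathbb{P}_\Gs\}$ and
$\{<,+1,\mathbb{P}_\Gs\}$, where $\mathbb{P}_\Gs$ contains the unary predicates
$I_H(\cmin,x)$ for $H\in\Gs$. The two presentations define each other without
quantifiers, because in a group the image of an infix is the quotient of the
images of two prefixes. So they have the same levels.
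\end{remark}

\section{Framework}\label{sec:frame}

We first prove three lemmas about temporal logic, in which no signature appears.
We then connect them to $\FO$ by coloring positions.

\subsection{Temporal formulas}

Let $B$ be a finite alphabet. Words over $B$ are written in bold, and all their
positions are labeled. A \emph{test} is a subset of $B$; it holds at the
positions whose label it contains. We write $\top$ for the test $B$ and $c$ for
the test $\{c\}$. The formula $\tF\varphi$ (resp.\ $\tP\varphi$) holds at a
position if $\varphi$ holds at some strictly later (resp.\ earlier) position.

Let $T_1$ be the closure of the tests under $\wedge,\vee,\tF,\tP$. Let $T_{n+1}$
be the closure, under the same operations, of the formulas of $T_n$ and their
negations. The \emph{depth} of a formula is the nesting depth of $\tF$ and
$\tP$. A word \emph{realizes} a formula if one of its positions satisfies it.

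Fix a bound $k$ on the depth. Up to equivalence, there are finitely many
formulas of depth at most $k$. We write $\bw u\equiv_n\bw v$ if $\bw u$ and
$\bw v$ realize the same formulas of $T_n$ of depth at most $k$. This
equivalence has finite index and refines $\equiv_1$. It is preserved by
letter-to-letter morphisms, since the preimage of a test is a test.

As $T_1$ has no negation, a formula of $T_1$ realized by a subword of $\bw w$ is
also realized by $\bw w$. In particular, we have a \emph{sandwich property}: in
a chain of words, each a subword of the next, if the two ends are
$\equiv_1$-equivalent then all the words are.

The first lemma is the usual composition property.

\begin{lemma}\label{lem:comp}
Let $n\geq1$ and $\bw u\equiv_n\bw v$. Then $\bw{pus}\equiv_n\bw{pvs}$ for all
$\bw p,\bw s$. Moreover, at each position of $\bw p$ or $\bw s$, these two words
satisfy the same formulas of $T_n$ of depth at most $k$.
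\end{lemma}

\begin{proof}
Call the positions of $\bw p$ and $\bw s$ \emph{outer} and the others
\emph{inner}. By induction on $\varphi\in T_j$, of depth at most $k$ and with
$j\le n$, we prove two claims.
\begin{enumerate}[label=(\roman*)]
\item At each outer position, $\varphi$ has the same value in both words.
\item There is $\varphi'\in T_j$, no deeper than $\varphi$, such that $\varphi$
holds at an inner position of $\bw{pus}$ (resp.\ $\bw{pvs}$) exactly when
$\varphi'$ holds at that position of the word $\bw u$ (resp.\ $\bw v$).
\end{enumerate}
Since $\bw u\equiv_n\bw v$, claim (ii) implies that $\varphi$ holds at some inner
position in both words or in neither. Together with (i), this gives the lemma.

Tests and Boolean connectives are immediate. For $\varphi=\tF\chi$, claim (i)
follows from (i) for $\chi$ and the consequence of (ii) just noted. For (ii),
take $\varphi'=\top$ if $\chi$ holds at some position of $\bw s$, and
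$\varphi'=\tF\chi'$ otherwise. The case of $\tP\chi$ is symmetric.
\end{proof}

When both contexts absorb the factor, we gain one level.

\begin{lemma}[Replacement]\label{lem:repl}
Let $n\geq1$. If $\bw u\equiv_n\bw v$, $\bw{pu}\equiv_1\bw p$ and
$\bw{us}\equiv_1\bw s$, then $\bw{pus}\equiv_{n+1}\bw{pvs}$.
\end{lemma}

\begin{proof}
Relabel each position of $\bw{pus}$ and $\bw{pvs}$ by its \emph{type}, the set
of formulas of $T_1$ of depth at most $k$ that it satisfies. By
Lemma~\ref{lem:comp}, the outer positions get the same types in both words. That
lemma also gives $\bw{pv}\equiv_1\bw p$ and $\bw{vs}\equiv_1\bw s$.

Consider an inner position of either word, with label $c$. By the sandwich
property, the word to its left is $\equiv_1$-equivalent to $\bw p$ and the word
to its right is $\equiv_1$-equivalent to $\bw s$. By Lemma~\ref{lem:comp},
applied twice, its type is that of the displayed letter in $\bw pc\,\bw s$. So
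this type is a function $f(c)$ of the label alone.

The relabeled words therefore have the form $\bw p'f(\bw u)\bw s'$ and
$\bw p'f(\bw v)\bw s'$. They are $\equiv_n$-equivalent by Lemma~\ref{lem:comp}.
Finally, a formula of $T_{n+1}$ of depth at most $k$ becomes a formula of $T_n$
on the relabeled word when its maximal $T_1$ subformulas are read as tests.
\end{proof}

The third lemma says that a letter either creates a new short subword, or can be
followed by a word that restores the previous class.

\begin{lemma}\label{lem:dich}
For each $n\geq1$, there is an integer $d$ such that all $\bw w\in B^*$ and
$c\in B$ satisfy at least one of the following properties:
\begin{enumerate}
\item $\bw wc$ has a subword of length at most $d$ which is not a subword of
$\bw w$;
\item $\bw w=\bw xc\,\bw z$ for some $\bw x,\bw z$ such that
$\bw zc\,\bw z\equiv_n\bw z$.
\end{enumerate}
\end{lemma}

\begin{proof}
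For $E\subseteq B$ and $j\geq1$, call a word \emph{$(E,j)$-full} if it is a
product of $j$ words whose set of letters is exactly $E$. Such a word has every
word of $E^*$ of length at most $j$ as a subword, and it remains $(E,j)$-full
when extended on either side by letters of $E$. Choose $h\geq1$ such that, for
every $E$, each formula of $T_1$ of depth at most $k$ realized by a word of
$E^*$ is realized by one of length at most $h$. Then, for each $E$, all
$(E,h)$-full words are $\equiv_1$-equivalent. We claim that
\begin{equation}\label{eq:full}
  \bw{pus}\equiv_j\bw{pvs}
  \quad\text{if $\bw p,\bw s$ are $(E,jh)$-full and $\bw u,\bw v\in E^*$.}
\end{equation}
We have just seen the case $j=1$. To pass from $j$ to $j+1$, write
$\bw p=\bw p_1\bw p_2$ and $\bw s=\bw s_2\bw s_1$, where $\bw p_1,\bw s_1$ are
$(E,h)$-full and $\bw p_2,\bw s_2$ are $(E,jh)$-full. Then
$\bw p_2\bw u\bw s_2\equiv_j\bw p_2\bw v\bw s_2$, and Lemma~\ref{lem:repl}
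applies with the contexts $\bw p_1,\bw s_1$.

Let $r=2nh$ and $d=|B|(r+1)$. Factor $\bw wc=\bw z_1\cdots\bw z_e$ into nonempty
blocks, where $\bw z_i$ is the shortest prefix of $\bw z_i\cdots\bw z_e$
containing all the letters of $\bw z_i\cdots\bw z_e$. The last letter $c_i$ of
$\bw z_i$ occurs only once in $\bw z_i$. Hence the shortest prefix of $\bw wc$
with the subword $c_1\cdots c_i$ is $\bw z_1\cdots\bw z_i$. If $e\le d$, the
subword $c_1\cdots c_e$ gives the first property.

Suppose that $e>d$. The alphabets of the blocks form a non-increasing chain of
nonempty sets, so $r+2$ consecutive blocks have the same alphabet $E$. It
contains all later letters, including $c$. Write $\bw w=\bw xc\,\bw z$ at an
occurrence of $c$ in the first of these blocks. Then $\bw z\in E^*$ contains the
next $r$ blocks, so $\bw z=\bw{ps}$ where $\bw p$ and $\bw s$ are
$(E,nh)$-full. By~\eqref{eq:full}, we get
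$\bw zc\,\bw z=\bw p(\bw sc\,\bw p)\bw s\equiv_n\bw{ps}=\bw z$.
\end{proof}

\subsection{Application to two-variable logic}

From here to the end of Section~\ref{sec:logic}, we fix a group prevariety $\Gs$
and $\Cs\in\{\Gs,\Gs^+\}$, and we write $\Bs_n=\BSig{n}(\mathbb{I}_\Cs)$.

A choice of \emph{parameters} consists of a $\Gs$-morphism $\eta:A^*\to G$ onto
a group, a depth bound $k$, and an integer $\ell\geq0$, with $\ell=0$ if
$\Cs=\Gs$. In a word $w=a_1\cdots a_m$, each position $i$ with $\ell<i\le m$
receives the \emph{color}
\[
  \bigl(\eta(a_1\cdots a_i),\ a_{i-\ell}\cdots a_i\bigr)\in B=G\times A^{\ell+1}.
\]
The \emph{trace} $\tr w\in B^*$ is the sequence of these colors. The
\emph{border} of $w$ consists of $\eta(w)$ and of the prefix and the suffix of
$w$ of length $\min(\ell,|w|)$. We define
\[
  u\cong_n v \quad\text{if $u,v$ have the same border and } \tr u\equiv_n\tr v .
\]

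For $g\in G$, let $g\cdot\bw w$ be obtained by multiplying the first component
of each color on the left by $g$. Two distinct words $u,v$ with the same border
have length at least $\ell$. For all $p,s\in A^*$, the words $pus$ and $pvs$ then
have the same border, and
\begin{equation}\label{eq:trace}
  \tr{pus}=\bw p\,(\eta(p)\cdot\tr u)\,\bw s,
  \qquad
  \tr{pvs}=\bw p\,(\eta(p)\cdot\tr v)\,\bw s .
\end{equation}
Here $\bw p$ consists of the first $|p|$ colors and $\bw s$ of the last $|s|$
colors; these depend on $u$ only through its border. By Lemma~\ref{lem:comp},
$\cong_n$ is thus a congruence of finite index on $A^*$.

\begin{lemma}\label{lem:star}
For each $\varphi\in T_n$, there is a formula $\varphi^*(x)\in\Sig{n}$ which
holds in every word $w$ exactly at the colored positions where $\tr w$ satisfies
$\varphi$.
\end{lemma}

\begin{proof}
The color $(g,b_0\cdots b_\ell)$ is expressed by the $\Sig{1}$ formula
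\[
  I_H(\cmin,x)\wedge b_\ell(x)\wedge
  \exists y\,\bigl(y+1=x\wedge b_{\ell-1}(y)\wedge\exists x\,(x+1=y\wedge\cdots)\bigr),
\]
where $H=\eta^{-1}(g\,\eta(b_\ell)^{-1})$. The successor occurs only if
$\ell>0$, in which case it is available. A test is a disjunction of colors. The
translation commutes with $\wedge$ and $\vee$. We set
$(\neg\varphi)^*=\top^*\wedge\neg\varphi^*$ and
$(\tF\varphi)^*(x)=\top^*(x)\wedge\exists y\,(x<y\wedge\varphi^*(y))$, and we
treat $\tP$ symmetrically.
\end{proof}

\begin{proposition}\label{prop:trans}
Let $n\geq1$. A language belongs to $\Bs_n$ if and only if it is a union of
$\cong_n$-classes for some choice of parameters. In particular, $\Bs_n$ is a
prevariety.
\end{proposition}

\begin{proof}
A border is described by a $\BSig{1}$ sentence, using the successor if $\ell>0$.
The $\equiv_n$-class of a trace is described by a Boolean combination of the
sentences $\exists x\,\varphi^*(x)$ with $\varphi\in T_n$. So each
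$\cong_n$-class belongs to $\Bs_n$.

Conversely, let $L$ be defined by a $\BSig{n}$ sentence in the form of
Remark~\ref{rem:const}. Each of its infix predicates comes from a language $H$,
$H\cap A^+$ or $H\cup\{\varepsilon\}$ with $H\in\Gs$. Choose $\eta$ recognizing
all these $H$, and extend it to two new letters $\triangleright,\triangleleft$,
both mapped to $1$. For $r\geq0$, let $w^{(r)}$ be the trace of
$\triangleright^{r+1}w\,\triangleleft^{r+1}$ for $\ell=2r$. It has one letter for
each position $i\in\{0,\dots,|w|+1\}$, namely the color whose factor is centered
at $i$. As $G$ is a group, this letter amounts to the symbols within distance
$r$ of $i$ together with the image of the prefix ending at $i$.

We claim that, for all $j\geq1$, every $\Sig{j}$ formula in at most one free
variable built from these predicates, with constants as in
Remark~\ref{rem:const}, is equivalent to a formula of $T_j$ evaluated on
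$w^{(r)}$. Here $r=0$ if $\Cs=\Gs$, and $r$ is any large enough integer
otherwise.

We use induction on the nesting depth of quantifiers. Literals in one variable
are tests, and Boolean connectives carry over, so consider a $\Sig{j}$ formula
$\exists y\,\zeta(x,y)$. The formula $\zeta$ is a positive Boolean combination
of literals, of $\Sig{j}$ formulas beginning with a quantifier and, if $j\geq2$,
of negations of $\Sig{j-1}$ formulas beginning with a quantifier. The last two
kinds have at most one free variable, so they translate into $T_j$ by induction.
The value of a literal is determined by the letters of $w^{(0)}$ at $x$ and $y$
and by the \emph{order type} of $(x,y)$, which is one of
\[
\begin{array}{ll}
  y=x,\quad y>x,\quad y<x & \text{if } \Cs=\Gs,\\[2pt]
  y=x,\quad y=x+1,\quad y=x-1,\quad y>x+1,\quad y<x-1 & \text{if } \Cs=\Gs^+.
\end{array}
\]
Putting $\zeta$ in disjunctive normal form, we see that $\exists y\,\zeta$ is a
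disjunction of properties $\chi(x)\wedge\exists y\,(o(x,y)\wedge\chi'(y))$, where
$o$ is an order type and $\chi,\chi'\in T_j$.

If $\Cs=\Gs$, the second conjunct is $\chi'$, $\tF\chi'$ or $\tP\chi'$, and we
are done. If $\Cs=\Gs^+$, it is $\chi'$, $\tX\chi'$, $\tY\chi'$, $\tF\tX\chi'$ or
$\tP\tY\chi'$, where $\tX\chi'$ (resp.\ $\tY\chi'$) says that the next (resp.\
previous) position exists and satisfies $\chi'$. The operator $\tX$ distributes
over $\wedge$ and $\vee$, and
\[
  \tX\neg\varphi\Leftrightarrow\tX\top\wedge\neg\tX\varphi,\qquad
  \tX\tF\varphi\Leftrightarrow\tF\tX\varphi,\qquad
  \tX\tP\varphi\Leftrightarrow\tX\top\wedge(\varphi\vee\tP\varphi).
\]
Hence $\tX$ can be pushed down to the tests without raising the level. There it
disappears, since $\tX$ applied to a test on $w^{(r)}$ is a test on $w^{(r+1)}$.
The same holds for $\tY$, and the claim follows.

Thus, for suitable $r$ and $k$, whether $w\in L$ depends only on the
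$\equiv_n$-class of $w^{(r)}$. Take $\ell=2r$. If $u\cong_nv$, then
$u^{(r)}\equiv_nv^{(r)}$ by Lemma~\ref{lem:comp} and by~\eqref{eq:trace}, applied
with the padding as contexts. So $L$ is a union of $\cong_n$-classes. Finally,
$\Bs_n$ is closed under quotients because $\cong_n$ is a congruence.
\end{proof}

\section{Characterization of quantifier alternation}\label{sec:logic}

\subsection{Statement}

We can now prove the logical characterization of~\cite{place}.

\begin{theorem}[Place]\label{thm:main}
Let $\Gs$ be a group prevariety and $\Cs\in\{\Gs,\Gs^+\}$. For all $n\geq1$,
\[
  \BSig{n+1}(\mathbb{I}_\Cs)=\MPol\bigl(\BSig{n}(\mathbb{I}_\Cs)\bigr).
\]
\end{theorem}

We first recall its main consequence. The class $\Bs_1$ is the Boolean closure
$\BPol(\Cs)$ of the marked products of languages of $\Cs$. This is shown
in~\cite{generic} without the bound on variables, and a marked product can be
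described with two variables by visiting its markers in order. Place and
Zeitoun~\cite{csr,bpol} proved that $\BPol(\Gs)$ and $\BPol(\Gs^+)$ have
decidable membership if \emph{$\Gs$-separation} is decidable, that is, if one can
decide whether some language of $\Gs$ contains one given regular language and is
disjoint from another. With Theorem~\ref{thm:main} and
Corollary~\ref{cor:memb} below, this gives the following result of~\cite{place}.

\begin{corollary}
If $\Gs$-separation is decidable, then $\BSig{n}(<,\mathbb{P}_\Gs)$ and
$\BSig{n}(<,+1,\mathbb{P}_\Gs)$ have decidable membership for all $n\geq1$.
\end{corollary}

The results just quoted play no part in the proof of Theorem~\ref{thm:main}, to
which we turn. We fix $n\geq1$ and treat the two inclusions in turn.

\subsection{From logic to products}

Let $\beta:A^*\to N$ be a morphism onto a finite monoid, and write
$[u]=\beta^{-1}(\beta(u))$. In a word $w=uav$, the position of the displayed
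letter is a \emph{left cut} if $\beta(ua)\Rlt\beta(u)$, and a \emph{right cut}
if $\beta(av)\Llt\beta(v)$. Write $w=w_0a_1w_1\cdots a_mw_m$, where the displayed
letters are all the cuts of either kind, and set
\[
  \Pi(w)=[w_0]\,a_1\,[w_1]\cdots a_m\,[w_m].
\]

\begin{lemma}\label{lem:cuts}
The products $\Pi(w)$ are mixed deterministic and form a finite partition of
$A^*$. Moreover, each word of $\Pi(w)$ is obtained from $w$ by a sequence of
steps $pus\mapsto pvs$ such that
\begin{equation}\label{eq:step}
  \beta(u)=\beta(v),\qquad \beta(pu)\Rrel\beta(p),\qquad \beta(us)\Lrel\beta(s).
\end{equation}
\end{lemma}

\begin{proof}
The images of longer and longer prefixes decrease for $\Rle$, and those of
suffixes decrease for $\Lle$. So $m\le2|N|$, and there are finitely many
products. If $a_h$ is a left cut, all words of $L_h$ have the same image $t$, and
$t\beta(a_h)\Rlt t$. Hence $L_h\cap L_ha_hA^*=\emptyset$. Right cuts are
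symmetric.

Let $w'=w'_0a_1\cdots a_mw'_m$ with $w'_j\in[w_j]$. The prefixes of $w$ and $w'$
ending at corresponding ends of the factors have equal images. Thus the
$\Rrel$-class of the prefix is the same at both ends of each $w'_j$, hence
constant along it, and it changes at the same markers as in $w$. The same holds
for suffixes. So the cuts of $w'$ are exactly its markers, and $\Pi(w')=\Pi(w)$.
As $w\in\Pi(w)$, we have a partition. Finally, exchange the factors $w_j$ for
$w'_j$ one at a time. No intermediate word has a cut inside a factor, so each
step satisfies~\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof that $\Bs_{n+1}\subseteq\MPol(\Bs_n)$]
Let $L\in\Bs_{n+1}$, and choose parameters such that $L$ is a union of
$\cong_{n+1}$-classes. With the same parameters, let $\beta$ be the quotient
morphism of $\cong_n$. Each $\Pi(w)$ is then a product of languages of $\Bs_n$,
by Proposition~\ref{prop:trans}. By Lemma~\ref{lem:cuts}, it suffices to show
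that~\eqref{eq:step} implies $pus\cong_{n+1}pvs$, since $L$ is then a disjoint
union of products $\Pi(w)$.

We may assume that $u\neq v$. The borders of $pus$ and $pvs$ agree.
By~\eqref{eq:trace}, their traces are $\bw{pus}$ and $\bw{pvs}$, where
$\bw u=\eta(p)\cdot\tr u$ and $\bw v=\eta(p)\cdot\tr v$ satisfy
$\bw u\equiv_n\bw v$. By~\eqref{eq:step}, there are words $z,z'$ such that
$puz\cong_np$ and $z'us\cong_ns$. Let $g=\eta(pu)$. Since $G$ is a group and
$\eta(z'u)=1$, we have $g\,\eta(z')=\eta(p)$. Consider the two chains
\[
  \tr p,\quad \bw p,\quad \bw{pu}=\tr{pu},\quad \tr{puz}
  \qquad\text{and}\qquad
  g\cdot\tr s,\quad \bw s,\quad \bw{us}=\eta(p)\cdot\tr{us},\quad g\cdot\tr{z'us}.
\]
Each word is a prefix of the next in the first chain, and a suffix of the next
in the second. In both, the two ends are $\equiv_1$-equivalent. The sandwich
property gives $\bw{pu}\equiv_1\bw p$ and $\bw{us}\equiv_1\bw s$. Hence
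$\bw{pus}\equiv_{n+1}\bw{pvs}$ by Lemma~\ref{lem:repl}.
\end{proof}

\subsection{From products to logic}

A \emph{pointer} is a formula $\psi(x)\in\BSig{1}$ which holds at no more than
one position of each word. A deterministic marker can be located by pointers,
whatever the level of the language next to it.

\begin{lemma}\label{lem:point}
Let $j\geq1$, $L\in\Bs_j$ and $a\in A$. If $L\cap LaA^*=\emptyset$, there is a
finite set of pointers such that, in every word $uav$ with $u\in L$, the
displayed position satisfies one of them. If $L\cap A^*aL=\emptyset$, the same
holds for the words $uav$ with $v\in L$.
\end{lemma}

\begin{proof}
The second assertion is the first one for the group prevariety of mirror images
of languages of $\Gs$, so we prove the first. Choose parameters such that $L$ is
a union of $\cong_j$-classes, and let $u\in L$. If $|u|<\ell$, the successor is
available and we use the pointer ``$x=\cmin+|u|+1$''. Otherwise
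$\tr{ua}=\tr uc$ for a color $c$, and we apply Lemma~\ref{lem:dich} at level $j$
to $\tr u$ and $c$.

Its second property is impossible. Indeed, suppose that $\tr u=\bw xc\,\bw z$
with $\bw zc\,\bw z\equiv_j\bw z$, and write $u=u_1u_2$ with $\tr{u_1}=\bw xc$.
The words $u_1$ and $ua$ end with the same color, and each color is determined
by the previous color and the current letter. Therefore
\[
  \tr{uau_2}=\bw xc\,\bw zc\,\bw z\equiv_j\bw xc\,\bw z=\tr u .
\]
The words $uau_2$ and $u$ begin with the same $\ell$ letters and end with the
same color, so they have the same border. Hence $uau_2\cong_ju$, which gives
$uau_2\in L\cap LaA^*$, a contradiction.

So some subword $c_1\cdots c_e$ with $e\le d$ occurs in $\tr{ua}$ but not in
$\tr u$. For every $v$, the position $|u|+1$ is then the first one of
$\tr{uav}$ to satisfy the $T_1$ formula
\[
  \theta=c_e\wedge\tP(c_{e-1}\wedge\tP(\cdots\wedge\tP c_1)).
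\]
It thus satisfies the pointer $\theta^*\wedge\neg(\tP\theta)^*$ given by
Lemma~\ref{lem:star}. As $\ell$ and $d$ do not depend on $u$, we have used
finitely many pointers.
\end{proof}

\begin{proof}[Proof that $\MPol(\Bs_n)\subseteq\Bs_{n+1}$]
We show by induction on $m$ that every mixed deterministic product
$K=K_0a_1K_1\cdots a_mK_m$ of languages of $\Bs_n$ lies in $\Bs_{n+1}$. We may
assume that $m\geq1$ and that no $K_h$ is empty.

Each product $L_h$ is itself mixed deterministic. Indeed, let $i<h$. If $a_i$ is
left deterministic in $K$, it remains so in $L_h$. If a word witnesses that
$a_i$ is not right deterministic in $L_h$, appending to it a word of $a_hR_h$
gives such a witness for $K$. Symmetrically, $R_h$ is mixed deterministic. So
$L_h,R_h\in\Bs_{n+1}$ by induction. Lemma~\ref{lem:point} now gives finite sets
of pointers $\Psi_1,\dots,\Psi_m$ such that, in every factorization of a word
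along $K$, the marker $a_h$ satisfies a pointer of $\Psi_h$.

Let $\psi_0$ and $\psi_{m+1}$ be the pointers $x=\cmin$ and $x=\cmax$. A word
belongs to $K$ exactly when, for one of the finitely many tuples
$(\psi_1,\dots,\psi_m)\in\Psi_1\times\dots\times\Psi_m$, the following
conditions hold:
\begin{enumerate}[label=\alph*)]
\item for $1\le h\le m$, we have $\exists x\,(\psi_h(x)\wedge a_h(x))$;
\item for $0\le h\le m$, we have
$\exists x\exists y\,(\psi_h(x)\wedge\psi_{h+1}(y)\wedge x<y)$;
\item for $0\le h\le m$, the infix between the positions selected by $\psi_h$
and $\psi_{h+1}$ lies in $K_h$.
\end{enumerate}
The first two conditions are $\Sig{2}$ sentences. For the third, take a
$\BSig{n}$ sentence defining $K_h$, in the form of Remark~\ref{rem:const}.
Replace the atoms $x=\cmin$, $x=\cmax$ and $b(x)$ by $\psi_h(x)$,
$\psi_{h+1}(x)$ and $b(x)\wedge\neg\psi_h(x)\wedge\neg\psi_{h+1}(x)$
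respectively. Replace each of its quantifications $\exists x\,\zeta$ by
\[
  \exists x\,\bigl(\zeta\wedge\exists y\,(y\le x\wedge\psi_h(y))
  \wedge\exists y\,(x\le y\wedge\psi_{h+1}(y))\bigr),
\]
and do likewise for the variable $y$. When b) holds, the new sentence evaluates
the old one on the infix, with the two selected positions acting as $\cmin$ and
$\cmax$. Quantifier-free formulas become $\BSig{1}$ formulas, and the added
guards are in $\Sig{2}$. So $\Sig{1}$ formulas become $\Sig{2}$ formulas and,
inductively, $\Sig{j}$ formulas become $\Sig{j+1}$ formulas. The new sentence is
therefore in $\BSig{n+1}$, and $K\in\Bs_{n+1}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Algebraic characterization}\label{sec:carac}

We now reprove the characterization of $\MPol$ from~\cite{place}, again without
unambiguous polynomial closure. In this section, $\Ds$ is an arbitrary
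prevariety.

\subsection{Statement}

Let $\alpha:A^*\to M$ be a morphism onto a finite monoid and $s,t\in M$. We call
$(s,t)$ a \emph{$\Ds$-pair} if no language of $\Ds$ contains $\alpha^{-1}(s)$ and
is disjoint from $\alpha^{-1}(t)$. We write $s\sim_\Ds t$ if every $F\subseteq M$
with $\alpha^{-1}(F)\in\Ds$ contains both or neither of $s$ and $t$. Finally, we
write $s\approx t$ if, for all $f,g\in M$,
\begin{itemize}
\item $fs\Rrel f\Leftrightarrow ft\Rrel f$, and $sg\Lrel g\Leftrightarrow tg\Lrel g$;
\item if $fs\Rrel f$ and $sg\Lrel g$, then $fsg=ftg$.
\end{itemize}
The relation $\approx$ is an equivalence and does not depend on $\Ds$. It is
modeled on the congruences of the semilocal theory of Krohn, Rhodes and
Tilson~\cite{krt}. The equation of interest is
\begin{equation}\label{eq:id}
  (sq)^\omega s\,(rs)^\omega=(sq)^\omega t\,(rs)^\omega
  \quad\text{for all } q,r\in M .
\end{equation}
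The equivalence of the first three conditions below is Place's theorem.

\begin{theorem}\label{thm:alg}
The following conditions are equivalent:
\begin{enumerate}[label=\alph*)]
\item every language recognized by $\alpha$ belongs to $\MPol(\Ds)$;
\item every $\Ds$-pair $(s,t)$ satisfies~\eqref{eq:id};
\item every pair $(s,t)$ with $s\sim_\Ds t$ satisfies~\eqref{eq:id};
\item $\alpha^{-1}(E)\in\Ds$ for every $\approx$-class $E$.
\end{enumerate}
If $\alpha$ is the syntactic morphism of $L$, they are also equivalent to
$L\in\MPol(\Ds)$.
\end{theorem}

As $\approx$ can be computed from $M$, condition d) reduces membership for
$\MPol(\Ds)$ to membership for $\Ds$.

\begin{corollary}\label{cor:memb}
If $\Ds$ has decidable membership, then so does $\MPol(\Ds)$.
\end{corollary}

\subsection{Proof argument}

Necessity of the equation is a pumping argument on the products themselves.

\begin{lemma}\label{lem:pump}
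Let $L\in\MPol(\Ds)$. There is a $\Ds$-morphism $\eta$ such that, for all large
enough $p$ and all words $u,v,x,y,z,z'$ with $\eta(u)=\eta(v)$,
\[
  z(ux)^p\,u\,(yu)^pz'\in L\iff z(ux)^p\,v\,(yu)^pz'\in L .
\]
\end{lemma}

\begin{proof}
Let $\eta:A^*\to N$ recognize all the factors of the products whose union is
$L$, and let $e\geq1$ be such that $e$-th powers in $N$ are idempotent. Consider
one of these products, with $m$ markers, and let $p\geq(m+1)e$. Suppose that
$z(ux)^pv(yu)^pz'$ is factorized along it, where $\eta(v)=\eta(u)$. We show that
the central $v$ contains no marker. It can then be exchanged for any word with
the same image, which gives both implications.

Suppose that $v=v_1a_hv_2$, where $a_h$ is, by symmetry, a left deterministic
marker. Then $w=z(ux)^pv_1$ lies in $L_h$. One of $m+1$ disjoint copies of
$(ux)^e$ in $(ux)^p$ contains no marker; let $(ux)^j$ be the part of $(ux)^p$
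following it. Replace this copy by $(ux)^{e+j}\,vx\,(ux)^{j'}$, where $e$ divides
$j+1+j'$. This does not change its image under $\eta$, so the resulting word is
still in $L_h$. But it begins with $z(ux)^pv$, hence with $wa_h$. This
contradicts $L_h\cap L_ha_hA^*=\emptyset$.
\end{proof}

For sufficiency, we iterate the cuts of Lemma~\ref{lem:cuts}, as
in~\cite{place}. Let $\eta:A^*\to N$ be a morphism onto a finite monoid and
$d\geq1$. In a word $w$, draw an arrow $j\to i$ when $0\le j<i\le|w|$ and
$\eta(w(j,i])\Rlt\eta(w(j,i))$. A \emph{left $d$-cut} is a labeled position
reachable from $0$ by at most $d$ arrows. \emph{Right $d$-cuts} are defined
symmetrically from $|w|+1$. Define $\Pi_d(w)$ like $\Pi(w)$, using $\eta$ and the
$d$-cuts of both kinds.

\begin{lemma}\label{lem:dcuts}
The products $\Pi_d(w)$ are mixed deterministic and form a finite partition of
$A^*$. In any factorization of a word along $\Pi_d(w)$, the markers are exactly
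its $d$-cuts.
\end{lemma}

\begin{proof}
At most $|N|$ arrows leave each position, so there are finitely many products.
Let $w'$ be factorized along $\Pi_d(w)$. Suppose that $j$ is reachable from $0$
in $w$ by fewer than $d$ arrows. Then all arrows from $j$ lead to markers. The
argument of Lemma~\ref{lem:cuts}, applied to the suffix following $j$, shows that
the arrows from the counterpart of $j$ in $w'$ lead exactly to the corresponding
markers. By induction on the number of arrows, the left $d$-cuts of $w'$ are the
counterparts of those of $w$. The same holds on the right. This gives the last
assertion and $\Pi_d(w')=\Pi_d(w)$, hence the partition.

Suppose that $a_h$ is the $i$-th left $d$-cut of $w$. For every $u\in L_h$, the
last position of $ua_h$ is then its $i$-th left $d$-cut, because the left
$d$-cuts up to a position depend only on the prefix ending there. For the same
reason, no proper extension of $ua_h$ has this property. So
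$L_h\cap L_ha_hA^*=\emptyset$. Right $d$-cuts are symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We first compare $\approx$ with the equation. If $s\approx t$, then taking
$f=(sq)^\omega$ and $g=(rs)^\omega$ gives~\eqref{eq:id}. Conversely, suppose that
$(s,t)$ and $(t,s)$ both satisfy~\eqref{eq:id}. If $f=fsq$ and $g=rsg$,
multiplying~\eqref{eq:id} by $f$ and $g$ gives $fsg=ftg$. If we only know that
$f=fsq$, taking $r=q$ gives $fs=ft(qs)^\omega$, so $ft\Rrel f$. The remaining
implications are symmetric, and $s\approx t$.

It follows that d) implies c). Next, c) implies b), because every $\Ds$-pair
satisfies $s\sim_\Ds t$. Assume b). As the $\Ds$-pair relation is symmetric, it
is contained in $\approx$. So, for a $\approx$-class $E$, $s\in E$ and
$t\notin E$, some $K_{s,t}\in\Ds$ contains $\alpha^{-1}(s)$ and is disjoint from
$\alpha^{-1}(t)$. Then
$\alpha^{-1}(E)=\bigcup_{s\in E}\bigcap_{t\notin E}K_{s,t}$, which gives d).

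To prove that a) implies b), let $(s,t)$ be a $\Ds$-pair and $q,r\in M$. Apply
Lemma~\ref{lem:pump} to the preimage of $(sq)^\omega s(rs)^\omega$. There are
words $u\in\alpha^{-1}(s)$ and $v\in\alpha^{-1}(t)$ with $\eta(u)=\eta(v)$, since
otherwise $\eta^{-1}(\eta(\alpha^{-1}(s)))$ would separate these two preimages.
Taking $\alpha(x)=q$, $\alpha(y)=r$, $z=z'=\varepsilon$ and $p$ a multiple of
$\omega$ gives~\eqref{eq:id}. If $\alpha$ is the syntactic morphism of
$L\in\MPol(\Ds)$, the same argument applies to $L$, with arbitrary $z,z'$, and
again gives b).

Finally, assume d). Let $\eta$ be a $\Ds$-morphism recognizing the preimages of
all $\approx$-classes, and let $d=|M|$. We claim that, in every word $w$, each
left cut for $\alpha$ is a left $d$-cut for $\eta$. Let $i$ be such a cut, with
label $a$, and let $j$ be the previous one, or $0$ if there is none. Let
$u=w(j,i)$, and let $f$ be the image under $\alpha$ of the prefix ending at $j$.
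Then $f\alpha(ua)\Rlt f\alpha(u)\Rrel f$. If we had $\eta(uaz)=\eta(u)$ for some
word $z$, then $\alpha(uaz)\approx\alpha(u)$ would give $f\alpha(uaz)\Rrel f$,
which is impossible. So $j\to i$. As there are at most $|M|$ left cuts for
$\alpha$, the claim follows. The same holds on the right.

By Lemma~\ref{lem:dcuts}, no word of $\Pi_d(w)$ has a cut for $\alpha$ inside a
factor. Exchanging the factors one at a time, we pass from $w$ to any word of
$\Pi_d(w)$ by steps $xuy\mapsto xvy$ such that $\alpha(u)\approx\alpha(v)$,
$\alpha(xu)\Rrel\alpha(x)$ and $\alpha(uy)\Lrel\alpha(y)$. By the definition of
$\approx$, each step preserves the image under $\alpha$. Every language
recognized by $\alpha$ is thus a disjoint union of products $\Pi_d(w)$, which
gives a).
\end{proof}

\section{Conclusion}

Once positions are colored, both inclusions in Place's theorem come from the
replacement lemma. Groups enter only through the colors: they let us recover the
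image of an infix from two prefixes, and transport a trace from one context to
another. It would be interesting to know which other signatures admit such a
coloring, and whether the covering algorithm of~\cite{place} for $\MPol$ has an
equally direct proof.

\end{document}
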